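\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}\nc{\ssec}{\subsection}
\nc{\BC}{\mathbb C}\nc{\BG}{\mathbb G}\nc{\BV}{\mathbb V}\nc{\BW}{\mathbb W}
\nc{\tV}{\widetilde{\BV}}\nc{\tW}{\widetilde{\BW}}
\nc{\tpi}{\widetilde\pi}\nc{\tA}{\widetilde A}
\nc{\fg}{\mathfrak g}\nc{\fb}{\mathfrak b}\nc{\fh}{\mathfrak h}
\nc{\fn}{\mathfrak n}\nc{\fD}{\mathfrak D}\nc{\hg}{\widehat{\fg}}
\nc{\CT}{\mathcal T}\nc{\CL}{\mathcal L}\nc{\CV}{\mathcal V}
\nc{\CF}{\mathcal F}\nc{\CK}{\mathcal K}\nc{\D}{\mathcal D}\nc{\sG}{\mathsf G}
\nc{\cG}{\check G}\nc{\cB}{\check B}\nc{\cLa}{\check\Lambda}
\nc{\crho}{{\check\rho}}\nc{\la}{\lambda}
\nc{\Gr}{\on{Gr}}\nc{\Fl}{\on{Fl}}\nc{\hFl}{\widehat{\Fl}}
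\nc{\IC}{\on{IC}}\nc{\Fun}{\on{Fun}}\nc{\Spec}{\on{Spec}}
\nc{\QCoh}{\on{QCoh}}\nc{\Aut}{\on{Aut}}\nc{\Ad}{\on{Ad}}\nc{\gr}{\on{gr}}
\nc{\pt}{(\!(t)\!)}\nc{\pz}{(\!(z)\!)}\nc{\vac}{|0\rangle}

\begin{document}

\title[Wakimoto modules by localization]{Wakimoto modules at the critical
level by localization of a vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frenkel and Gaitsgory identified the Wakimoto modules of critical level and
regular central character with global sections of Hecke eigen-D-modules on the
affine Grassmannian. We give a short proof of their theorem, which treats all
Schubert cells of the dual flag variety, and all their thickenings, at once.
The main point is that the global sections of the dominant costandard D-modules
form a vertex algebra, which becomes a free field algebra when some central
elements are inverted.
\end{abstract}

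\maketitle

\section*{Introduction}

At the critical level, a Wakimoto module with regular central character depends
on an oper on the disc and a point of the flag variety of the Langlands dual
group. The same data determine a Hecke eigen-D-module on the affine
Grassmannian, whose global sections give a second representation. The main
theorem of Frenkel and Gaitsgory in \cite{FG} says that the two representations
agree, also in families. The purpose of this paper is to give a simpler proof.

\ssec{}
Let $\Fl$ be the scheme of Miura opers on the disc. It is a bundle of flag
varieties over the scheme of opers. Let $\hFl_w$ be the formal neighborhood of
its Schubert cell $\Fl_w$. The Wakimoto construction gives a functor ${}_w\BW$
from $\QCoh(\hFl_w)$ to representations of critical level, and the affine
Grassmannian gives a functor $\sG$, defined on all of $\Fl$. Theorem 4.8 of
\cite{FG} is the existence of a canonical isomorphism
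\begin{equation}\label{intro}
{}_w\BW(\CT)\simeq\sG\bigl(\CT\otimes\CL^{\crho-w\crho}\bigr),
\qquad\CT\in\QCoh(\hFl_w).
\end{equation}

Its proof occupies Sects.~5--9 of \cite{FG}. The open cell is treated first,
then the other reduced cells. The thickenings are reached through the
equivalence of categories of \cite{FG3} and a comparison of Ext groups. This
gives \eqref{intro} up to an unknown bimodule, which is then determined with
the help of the renormalized enveloping algebra and of Lie algebroids acting on
categories.

\ssec{}
We use none of these steps. By definition, $\sG$ is a tensor product with
$$\tV=\bigoplus_\la\Gamma(\Gr,j_{\la,*})$$
over the homogeneous coordinate ring $R$ of $\Fl$. We show that $\tV$ is a
vertex algebra in which $R$ is central. After inverting the Pl\"ucker
coordinates $y_\la\in R$ that define the open cell, it becomes the tensor
product of a $\beta\gamma$ system and a commutative algebra.

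On the other cells the functions $y_\la$ are not all invertible. The
corresponding \emph{fields} $y_\la(z)$, however, are invertible Laurent series
on every $\hFl_w$. Hence the $\beta\gamma$ system acts on $\sG(\CT)$, and by the
Stone--von Neumann theorem $\sG(\CT)$ is a Wakimoto module. Drinfeld--Sokolov
reduction tells us which one.

\ssec{}
Besides the constructions needed to state \eqref{intro}, the proof relies on two
substantial results, both also used in \cite{FG}: the Drinfeld--Sokolov
reduction of the vacuum module, and the geometric Casselman--Shalika formula of
\cite{FGV}.

Several ideas come from earlier work. The invariance of Wakimoto modules under
convolution with $j_{\la,*}$ is due to \cite{FG2}; we reprove it in a form that
keeps track of the free fields. The maps from $\Gamma(\Gr,j_{\la,*})$ to the
vacuum Wakimoto module, and the description of the latter as a direct limit,
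are in Sects.~2 and 5 of \cite{FG}. Chiral modules are used in Sect.~6 there, in
a different way, to leave the open cell. The use of the ring $R$ follows
\cite{ABG}, and $\tV$ is a relative of the semi-infinite IC sheaf of \cite{Ga}.
The twisting of modules in Sect.~\ref{twisting} is a version of a construction
of Li \cite{Li}. Related categorical statements are proved in
\cite{FG4,CCGR,Na} with much more machinery, and are not used here. We have not
found the localization argument in the literature.

We prove Theorem 4.8 of \cite{FG} as stated: our isomorphism is functorial and
independent of the coordinate on the disc. We do not compare its normalization
with that of \cite{FG}, and we do not discuss the supplementary compatibility
with the renormalized algebra obtained in Sect.~9 there.

\ssec{}
In Sect.~\ref{statement} we recall the definitions, and state the theorem and
the structure theorem for $\tV$. Assuming the latter, we prove \eqref{intro} in
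Sect.~\ref{identification}, and make the isomorphism canonical in
Sect.~\ref{twist}. The structure theorem is proved in Sect.~\ref{embedding}. It
also yields the other main result of \cite{FG}, the comparison of the two maps
from the spectrum of the center to opers.

\section{Statement of the theorem}\label{statement}

\ssec{Recollections}
Let $G$ be a simple simply-connected complex group, with Borel subgroup $B=HN$
and Chevalley generators $e_i\in\fn$, all fixed. Let $\cG$ be the dual group.
The letters $\la,\mu,\nu$ denote elements of the coweight lattice $\cLa$ of $G$,
and $\cLa^+$ is the set of dominant coweights. Let $\hg$ be the affine algebra of
critical level, $\BV$ its vacuum module, and $Z=\BV^{\fg[[t]]}$. We write
$\D=\Spec\BC[[t]]$, $L_n=-t^{n+1}\partial_t$ and $T=L_{-1}$. The $L_n$ with
$n\geq0$ generate the Lie algebra of the group $\Aut(\D)$ of coordinate changes.

We use the following standard facts on vertex algebras (see \cite{LL}). A module
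over $V$ is a linear map $a\mapsto Y(a,z)$ from $V$ to a space of mutually local
fields which preserves the unit and all products $a_{(n)}c$. A vector $v$ in a
module is a \emph{vacuum vector} if $Y(a,z)v$ is regular at $z=0$ for all $a$.
It suffices to check this on generators, and then there is a unique map of
modules from $V$ with $\vac\mapsto v$. Finally, let $a,c$ be mutually local
fields, linear over a commutative ring $S$, and let $p,q\in S\pz$. Then
\begin{equation}\label{products}
(pa)_{(n)}(qc)=\sum_{k\geq0}\frac{\partial^kp}{k!}\,q\;a_{(n+k)}c .
\end{equation}
Indeed, $\sum_n(a_{(n)}c)(z)x^{-n-1}$ is obtained from $x^{-d}(u-z)^da(u)c(z)$,
$d\gg0$, by setting $u=z+x$. Formula \eqref{products} also holds inside a vertex
algebra, for central $p,q$ and $\partial=T$.

\ssec{Wakimoto modules}\label{wak}
Let $\fD$ be the $\beta\gamma$ system on $N$, with generators
$a_\alpha(z)=\sum a_{\alpha,n}z^{-n-1}$ and
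$a^*_\alpha(z)=\sum a^*_{\alpha,n}z^{-n}$. A function $f\in\Fun(N)$ gives a field
$f(z)=f(a^*(z))$. Let $\pi$ be the commutative vertex algebra freely generated by
fields $b^h(z)=\sum b^h_nz^{-n-1}$, linear in $h\in\fh$. The free field
realization of Feigin and Frenkel is an $\Aut(\D)$-equivariant homomorphism
$$\phi:\BV\to\BW_0:=\fD\otimes\pi,$$
where $-b(z)$ transforms as a connection on $\omega^\rho$. It has the following
properties (\cite[Sects.~6.1, 6.2, 7.1]{F}, \cite[Sects.~10, 11]{FG2}).

\begin{itemize}
\item[(W1)] We have $\phi(\fn)\subset\fD$, and $\phi(h)\in b^h+\fD$ for
$h\in\fh$. The algebra $\fD$ is generated by $\Fun(N)$ and $\phi(\fn)$. As an
$\fn\pt$-module it is induced from the $\fn[[t]]$-module
$\Fun(N[[t]])=\BC[a^*_{\alpha,n}]_{n\leq0}$.

\item[(W2)] $\BW_0$ is integrable for the Iwahori subgroup $I$. The group
$B[[t]]$ preserves $\fD$, fixes $\pi$, and acts on $\Fun(N[[t]])$ through the
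action of $B$ on $N=B/H$. We have $\fD^{\fb[[t]]}=\BC\vac$.

\item[(W3)] Filter $\BV$ by the PBW filtration, and $\BW_0$ by the degree in the
variables $a$ and $b$. Then $\phi$ is filtered, and $\gr\phi$ is the pull-back of
functions along the map of arc spaces induced by
$$N\times\fb^-\to\fg,\qquad(m,\beta)\mapsto\Ad_m\beta.$$
\end{itemize}

For a $\pi$-module $L$, the \emph{Wakimoto module} $\BW(L)$ is $\fD\otimes L$,
with $\hg$ acting through $\phi$. This is the functor used in \cite{FG}, where
the fields $b^h$ are relabeled by $w_0$.

\ssec{The affine Grassmannian and opers}\label{bd}
For $\la\in\cLa^+$, the affine space
$$O_\la=N[[t]]/t^\la N[[t]]t^{-\la}$$
is the $I$-orbit of $t^\la$, both in $G\pt/I$ and in $\Gr=G\pt/G[[t]]$. In either
space, let $j_{\la,*}$ be the $*$-extension of the constant critically twisted
D-module on $O_\la$. For an $I$-integrable $\hg$-module $E$ put
$J_\la E=H^0(j_{\la,*}\star E)$. These convolutions are right exact and
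$j_{\la,*}\star j_{\mu,*}=j_{\la+\mu,*}$, so $J_\la J_\mu=J_{\la+\mu}$. Set
$$\BV_\la=J_\la\BV=\Gamma(\Gr,j_{\la,*}),\qquad
\tV=\bigoplus_{\la\in\cLa^+}\BV_\la.$$

Let $\IC_\la\subset j_{\la,*}$ be the irreducible spherical D-module, and let
$\CV^\la=\Gamma(\Gr,\IC_\la)^{\fg[[t]]}\subset\BV_\la$. We recall the
construction of Beilinson and Drinfeld (\cite{BD}; see also \cite{R1}). One has
$$\Gamma(\Gr,\IC_\la)=\CV^\la\otimes_Z\BV,$$
and the $\CV^\la$ are the vector bundles attached to the irreducible
representations of $\cG$ by a $\cG$-torsor on $\Spec Z$. Under the Cartan product,
$$R=\bigoplus_{\la\in\cLa^+}\CV^\la$$
is a commutative algebra with an action of $\Aut(\D)$ and a derivation $T$. On the
$G[[t]]$-orbit of $t^\la$ the critically twisted canonical bundle is trivial. Its
trivializing section gives a vector $y_\la\in\CV^\la$, and
$$y_\la y_\mu=y_{\la+\mu},\qquad L_0y_\la=-\langle\rho,\la\rangle y_\la,\qquad
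L_ny_\la=0\quad(n>0).$$
The lines $Zy_\la$ define a $\cB$-reduction, which together with the connection $T$
is an oper. In this way $\Spec Z$ is identified with the scheme of opers on $\D$,
and $y_\la$ with the generator $(dt)^{\langle\rho,\la\rangle}$ of the oper line.

An element $r\in\CV^\mu$ is a map $\BV\to\BV_\mu$. Applying $J_\la$ gives a map
$\BV_\la\to\BV_{\la+\mu}$. These maps extend the product of $R\subset\tV$ to a
graded $R$-module structure on $\tV$.

\ssec{The functor $\sG$}
Let $\Fl\to\Spec Z$ be the scheme of $\cB^-$-reductions of the above torsor. It
carries line bundles $\CL^\la$, with $\Gamma(\Fl,\CL^\la)=\CV^\la$ for dominant
$\la$. Relative position to the $\cB$-reduction defines the Schubert cells
$\Fl_w$, $w\in W$, the cell $\Fl_1$ being open. Let $\hFl_w$ be the formal
neighborhood of $\Fl_w$.

Let $\CT$ be a quasi-coherent sheaf on $\Fl$ that is a direct image from an affine
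locally closed subscheme, for instance an object of $\QCoh(\hFl_w)$. In
\cite[Sect.~4.3]{FG} a Hecke eigen-D-module is attached to $\CT$, as a coequalizer
of two maps between sums of objects induced from the $j_{\la,*}$. The module
$\sG(\CT)$ is its image under the Hecke global sections functor. That functor
commutes with colimits and takes the object induced from $j_{\la,*}$ to $\BV_\la$.
So the definition reads
\begin{equation}\label{defG}
\sG(\CT)=\Bigl(\tV\otimes_R\bigoplus_{\nu\in\cLa}
\Gamma(\Fl,\CT\otimes\CL^\nu)\Bigr)_0 ,
\end{equation}
the subscript denoting the component of degree $0\in\cLa$.

\ssec{Miura opers}\label{miura}
Let $\Spec A$ be the $k$-th infinitesimal neighborhood of $\Fl_w$, and let
$$\tA=\bigoplus_{\nu\in\cLa}\Gamma(\Spec A,\CL^\nu).$$
Restriction of sections is a homomorphism $\on{ev}:R\to\tA$. A $\cB^-$-reduction of
the fiber of an oper at the origin extends uniquely to a horizontal reduction on the
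disc, that is, to a Miura oper. The Pl\"ucker coordinates of this extension are
$$r(z):=\on{ev}(e^{zT}r)\in\tA[[z]],\qquad r\in R.$$

By \cite[Sect.~3.6]{FG2}, a Miura oper in $\Fl_w$ is generic on the punctured disc,
and its Cartan connection $\partial_z+y_\la'(z)/y_\la(z)$ has residue
$\langle\rho-w\rho,\la\rangle$. In other words, modulo the nilradical of $\tA$, the
series $y_\la(z)$ is $z^{\langle\rho-w\rho,\la\rangle}$ times an invertible power
series. The nilradical is nilpotent, so
\begin{equation}\label{unit}
y_\la(z)\ \text{ is invertible in }\ \tA\pz .
\end{equation}
The Cartan connection makes every $A$-module $\CT$ into a $\pi$-module, by
\begin{equation}\label{dictionary}
b^\la(z)=-y_\la'(z)/y_\la(z)\in A\pz ,
\end{equation}
and ${}_w\BW(\CT)$ is the resulting Wakimoto module. (In Sect.~\ref{two maps} we
shall see that the geometric definition of this action in \cite{FG} gives the same
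formula.) An object of $\QCoh(\hFl_w)$ is the union of its subsheaves supported on
the infinitesimal neighborhoods, so this defines ${}_w\BW$ on $\QCoh(\hFl_w)$.

\begin{thm}[Frenkel--Gaitsgory]\label{main}
For $w\in W$ and $\CT\in\QCoh(\hFl_w)$ there is a canonical isomorphism of
$\hg$-modules
$${}_w\BW(\CT)\simeq\sG\bigl(\CT\otimes\CL^{\crho-w\crho}\bigr).$$
It is functorial in $\CT$ and compatible with $\Aut(\D)$.
\end{thm}

\ssec{The vertex algebra $\tW$}
Let $\tpi=\bigoplus_{\la\in\cLa}\pi e^\la$ be the commutative vertex algebra with
$$e^\la e^\mu=e^{\la+\mu},\qquad Te^\la=-b^\la e^\la.$$
We let $\Aut(\D)$ act on $e^\la$ by the same character as on $y_\la$. This is
consistent with the transformation law of $b(z)$. Put $\tW=\fD\otimes\tpi$. The
subalgebra $\tpi$ is central, and by (W2) it equals $\tW^{\fg[[t]]}$.

\begin{thm}\label{structure}
The map $\phi$ extends to a graded embedding of $\hg$-modules $\iota:\tV\to\tW$,
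commuting with $T$ and $\Aut(\D)$, such that:
\begin{enumerate}
\item $\iota(R)\subset\tpi$, $\iota(y_\la)=e^\la$, and
$\iota(ra)=\iota(r)\iota(a)$ for $r\in R$, $a\in\tV$;
\item $\iota(\tV)$ is a vertex subalgebra of $\tW$;
\item $\iota(\tV)$ contains $fe^{2\crho}$ for every $f\in\Fun(N)$.
\end{enumerate}
\end{thm}

The proof is given in Sect.~\ref{embedding}, and uses only
Sects.~1.1--\ref{bd}. Until then we assume this theorem and regard $\tV$ as a
subalgebra of $\tW$.

\section{From Hecke eigen-D-modules to Wakimoto modules}\label{identification}

In this section and the next we fix $w$ and the ring $A$ of Sect.~\ref{miura}.

\ssec{Localization}
The ring $R[y^{-1}]$, obtained by inverting all the $y_\la$, is a $T$-stable
subalgebra of $\tpi$. It contains all $e^\la$, and hence all
$b^\la=-e^{-\la}Te^\la$. Therefore it equals $\tpi$. By \eqref{products},
$\tV[y^{-1}]=\tpi\cdot\tV$ is then a vertex subalgebra of $\tW$. It contains $\tpi$,
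$\phi(\fn)$ and $\Fun(N)$. By (W1) we obtain
\begin{equation}\label{loc}
R[y^{-1}]=\tpi,\qquad\tV[y^{-1}]=\tW.
\end{equation}

By \eqref{unit}, the map $r\mapsto r(z)$ extends to a homomorphism
$\tpi\to\tA\pz$, $p\mapsto p(z)$, that takes $T$ to $\partial_z$. Its restriction to
$\pi$ is \eqref{dictionary}.

\begin{lem}\label{extend}
Let $E$ be a $\tV$-module with a commuting action of $\tA$, such that $Y(r,z)=r(z)$
for $r\in R$. Then the action of $\tV$ extends uniquely to $\tW$, and $Y(p,z)=p(z)$
for $p\in\tpi$.
\end{lem}

\begin{proof}
We have $Y(ra,z)=r(z)Y(a,z)$ for $r\in R$ and $a\in\tV$. So by \eqref{loc} the formula
$$Y(e^{-\la}a,z)=y_\la(z)^{-1}Y(a,z),\qquad a\in\tV,\ \la\in\cLa^+,$$
which is forced, defines $Y$ unambiguously on $\tW$, and $Y(pa,z)=p(z)Y(a,z)$ for
$p\in\tpi$. These fields are mutually local. Applying \eqref{products} once in $\tW$
and once to fields on $E$, we see that $Y$ preserves all products.
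\end{proof}

Next we need a form of the Stone--von Neumann theorem.

\begin{lem}\label{svn}
Let $E$ be a $\fD$-module such that:
\begin{enumerate}
\item[(a)] the action of $\fn[[t]]$ integrates to $N[[t]]$;
\item[(b)] for each $v\in E$, the order of the pole of $f(z)v$ is bounded
independently of $f\in\Fun(N)$.
\end{enumerate}
Let $Q\subset E$ be the space of vacuum vectors. Then $\fD\otimes Q\to E$ is an
isomorphism.
\end{lem}

\begin{proof}
Given $v$, let $S$ be the quotient of the polynomial ring in all the $a^*_{\alpha,n}$
by the annihilator of $v$. By (b), the powers of $a^*_\alpha(z)\in S\pz$ have poles
of bounded order. Hence $a^*_\alpha(z)$ has no pole modulo any prime ideal of $S$, and
its polar coefficients are nilpotent.

Thus the $a^*_{\alpha,n}$ with $n>0$ act locally nilpotently on $E$, and each vector
is killed by almost all of them. Let $E'$ be their common kernel. By Kashiwara's lemma,
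$E=\BC[a_{\alpha,n}]_{n<0}\otimes E'$. Since $[\xi,f(z)]=(\xi(z)f)(z)$ for
$\xi\in\fn[[t]]$, the space $E'$ is stable under $\fn[[t]]$. By (a) it is an
$N[[t]]$-equivariant module over $\Fun(N[[t]])$. By descent,
$E'=\Fun(N[[t]])\otimes(E')^{N[[t]]}$. Finally, $(E')^{N[[t]]}=Q$ by (W1).
\end{proof}

\ssec{Drinfeld--Sokolov reduction}
Let $\psi$ be the character of $\fn\pt$ with $\psi(e_i\otimes p)=\on{Res}p\,dt$. Let
$\Psi(E)$ be the semi-infinite complex of $(\fn\pt,\fn[[t]])$ with coefficients in
$E\otimes\psi$. There is a natural map of complexes $E^{\fn[[t]]}\to\Psi(E)$. The maps
\begin{equation}\label{ds}
Z\to\Psi(\BV)\qquad\text{and}\qquad\BC\vac\to\Psi(\fD)
\end{equation}
are quasi-isomorphisms. For the first, see \cite[Theorem 15.1.9]{FB} and
\cite[Sect.~3]{R1}. The second follows from (W1) and Shapiro's lemma; see
\cite[Sect.~12.4]{FG2}.

\begin{prop}\label{cs}
The map $R\to\Psi(\tV)$ is a quasi-isomorphism.
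\end{prop}

This is a form of the Casselman--Shalika formula (compare \cite[Sect.~18.3]{FG2}). We
recall the argument in Sect.~\ref{proof cs}, after deducing the main step.

\begin{thm}\label{free}
Let $E=\tV\otimes_R\tA$. Then $E$ is a $\tW$-module, and $E=\fD\otimes Q$, where $Q$
is the space of vacuum vectors for $\fD$. The algebra $\pi$ acts on $Q$ by
\eqref{dictionary}. The $\tA$-module $Q$ is free of rank one. It is generated by the
unique element $q\in Q$ that has the same class in $H^0\Psi(E)$ as $\vac\otimes1$.
\end{thm}

\begin{proof}
The $R$-module $\tA$ has a finite flat resolution $P_\bullet$. Indeed, after
trivializing the $\cB$-torsor, $\Spec\tA\to\Spec R$ is the product of $\Spec Z$ with
the embedding of a locally closed subscheme of the smooth variety $\cG/\check N^-$
into the affine closure of that variety, in which $\cG/\check N^-$ is open.

Since $R$ is central in $\tV$, the complex $\tV\otimes_RP_\bullet$ consists of
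$\tV$-modules. Its homology groups $E_i=\on{Tor}^R_i(\tV,\tA)$ satisfy the hypotheses
of Lemma~\ref{extend}, so they are $\tW$-modules.

They also satisfy the hypotheses of Lemma~\ref{svn}. Condition (a) passes from $\tV$
to subquotients of sums of copies of $\tV$. Condition (b) holds in $\tW$, because
$f(z)\vac$ is regular and $[a_{\alpha,n},f(z)]=z^n(\partial_\alpha f)(z)$. So the
fields $Y(fe^{2\crho},z)$ have poles of order bounded independently of $f$ on each
vector of $\tV$, and hence on each vector of $E_i$. On $E_i$ they differ from $f(z)$
by the fixed invertible factor $y_{2\crho}(z)$.

Thus $E_i=\fD\otimes Q_i$. By \eqref{ds}, the cohomology of $\Psi(E_i)$ is $Q_i$, in
degree $0$. Filtering $\tV\otimes_RP_\bullet$ by its finitely many truncations, we get
$$H^{-i}\Psi(\tV\otimes_RP_\bullet)=H^0\Psi(E_i)=Q_i.$$
On the other hand, $P_\bullet$ is bounded and flat, so by Proposition~\ref{cs} the map
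$$P_\bullet\to\Psi(\tV)\otimes_RP_\bullet=\Psi(\tV\otimes_RP_\bullet)$$
is a quasi-isomorphism. In degree $0$ this says that $a\mapsto\vac\otimes a$ induces
an isomorphism $\tA\to H^0\Psi(E_0)=Q_0$.
\end{proof}

\ssec{}\label{reduction}
All these constructions respect the grading by $\cLa$. Write $Q^\nu$ for the component
of $Q$ of degree $\nu$. For any $A$-module $\CT$, formula \eqref{defG} now gives
\begin{equation}\label{almost}
\sG(\CT\otimes\CL^\nu)=(\fD\otimes Q^\nu)\otimes_A\CT={}_w\BW(Q^\nu\otimes_A\CT),
\qquad Q^\nu=\Gamma(\Spec A,\CL^\nu)\cdot q.
\end{equation}
So a generator of the $A$-module $Q^{\crho-w\crho}$ gives a functorial isomorphism as
in Theorem~\ref{main}. The group $\Aut(\D)$ acts on $E$ compatibly with its action on
$\tW$, and hence preserves $Q$. Both functors in the theorem commute with filtered
colimits. It therefore remains to single out an $\Aut(\D)$-invariant generator,
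compatibly for all infinitesimal neighborhoods. This is done in Sect.~\ref{twist}.

\ssec{Proof of Proposition \ref{cs}}\label{proof cs}
Let $i_\nu:X_\nu\to\Gr$ be the intersection of the $N\pt$-orbit of $t^\nu$ with the
closure of $O_\la$. Finitely many $X_\nu$ are non-empty, they stratify this closure,
and $X_\la=O_\la$ (see \cite{MV}). Let $e^\psi$ be the exponential D-module attached to
$\psi$; its sign will not matter. We use two known facts.

\begin{itemize}
\item[(i)] (Whittaker equivariance of $\Psi$; see \cite{FG2,R2}.) If $\CF$ is a complex
of D-modules on a finite-dimensional subscheme of $N\pt$, then, up to a shift,
$$\Psi(\CF\star M)\simeq H_{dR}(\CF\otimes e^\psi)\otimes\Psi(M).$$
\item[(ii)] (\cite[Theorem 1]{FGV} with $\mu=0$, in Verdier dual form.) If $\nu\neq\la$
is dominant, then $H_{dR}(X_\nu,i_\nu^!\IC_\la\otimes e^\psi)=0$.
\end{itemize}

By \eqref{ds} and the flatness of $\CV^\la$, the map
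$\CV^\la\to\Psi(\Gamma(\Gr,\IC_\la))$ is a quasi-isomorphism. Critically twisted
D-modules on $\Gr$ have no higher cohomology \cite{FG1}. So we must show that
$\Psi\circ R\Gamma$ kills $\CK=j_{\la,*}/\IC_\la$.

The object $\CK$ is an iterated extension of the complexes $i_{\nu*}i_\nu^!\CK$. We
have $i_\la^!\CK=0$, and $i_\nu^!\CK=i_\nu^!\IC_\la[1]$ for $\nu\neq\la$. After lifting
$X_\nu$ to $N\pt$, we can write $R\Gamma(\Gr,i_{\nu*}i_\nu^!\CK)$ as the convolution of
$i_\nu^!\CK$ with the twist $M=t^\nu\BV$ of the vacuum module. If $\nu$ is dominant,
$\Psi$ kills it by (i) and (ii). If not, $M$ is integrable for some subgroup
$\exp(\BC e_it^{-1})$, on which $\psi$ is non-trivial. Applying (i) to the constant
D-module on this subgroup shows that $\Psi(M)$ is acyclic, and we conclude by (i)
again. \qed

\section{The twist and changes of coordinate}\label{twist}

\ssec{A generator}
Define $y_\la(z)$ for all $\la\in\cLa$ by multiplicativity. Being invertible, it
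factors uniquely as
$$y_\la(z)=\ell_\la\,z^{\langle\rho-w\rho,\la\rangle}\,u_-(z)\,u_+(z),$$
where $\ell_\la$ generates $\CL^\la$ on $\Spec A$, $u_+\in1+zA[[z]]$, and
$u_--1\in z^{-1}A[z^{-1}]$ is nilpotent. In particular,
$b^\la_0=\langle w\rho-\rho,\la\rangle$. Put
$$s=\ell_{\crho-w\crho}\,q .$$
This is a generator of $Q^{\crho-w\crho}$, but it depends on the coordinate $t$.

\begin{lem}\label{cocycle}
We have $L_0s=0$, $L_1s=b_1^{\crho+w\crho}s$, and
$L_1b^\la_{-1}=\langle\rho+w\rho,\la\rangle$.
\end{lem}

\begin{proof}
Let $n\geq0$. The operator $L_n-(n+1)\crho\otimes t^n$ sends $e_i\otimes p$ to
$-e_i\otimes(t^{n+1}p)'$. So it preserves $\psi$ as well as $\fn[[t]]$, and acts on
$\Psi(E)$ compatibly with the map $E^{\fn[[t]]}\to\Psi(E)$. It kills $\vac\otimes1$,
and by (W1) it acts on $Q$ as $L_n-(n+1)b_n^\crho$. Hence
$$L_nq=(n+1)\,b_n^\crho\,q.$$

From $L_ne^{zT}=e^{zT}\sum_k\binom{n+1}{k}z^kL_{n-k}$ and \eqref{dictionary} we get
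\begin{equation}\label{log}
L_n(y_\la(z))/y_\la(z)=-z^{n+1}b^\la(z)-(n+1)\langle\rho,\la\rangle z^n.
\end{equation}
The factors $u_\pm$ do not contribute to the constant term of the left side. Therefore
$$L_0\ell_\la=-\langle w\rho,\la\rangle\ell_\la,\qquad L_1\ell_\la=-b_1^\la\ell_\la.$$
Since $\langle w\rho,\crho-w\crho\rangle=\langle w\rho-\rho,\crho\rangle=b_0^\crho$,
the first two formulas follow. For the third, differentiate \eqref{log} with $n=1$ in
$z$ and take the constant term.
\end{proof}

\ssec{End of the proof of Theorem \ref{main}}
Every oper has an underlying projective connection. The scheme of projective
connections on $\D$ is $\Aut(\D)/K$, where $K=\{t\mapsto at/(1+ct)\}$ is the stabilizer
of $\partial_t^2$ (see \cite[Sect.~8.2]{FB}). Let $\Sigma\subset\Spec A$ be the fiber
over $\partial_t^2$. Then
$$\Spec A=\Aut(\D)\overset{K}\times\Sigma.$$

If $w=w_0$, then $\crho+w\crho=0$, so $s$ is $K$-invariant by Lemma~\ref{cocycle}.
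Hence $s|_\Sigma$ extends uniquely to an $\Aut(\D)$-invariant generator.

If $w\neq w_0$, then $L_1b^\crho_{-1}=\langle\rho+w\rho,\crho\rangle$ is a non-zero
constant. So the unipotent radical of $K$ acts on the function $b^\crho_{-1}$ by
non-trivial translations. Let $\Sigma'\subset\Sigma$ be the zero scheme of this
function. Then
$$\Sigma=K\overset{\BG_m}\times\Sigma',\qquad
\Spec A=\Aut(\D)\overset{\BG_m}\times\Sigma'.$$
As $L_0s=0$, the section $s|_{\Sigma'}$ extends uniquely to an $\Aut(\D)$-invariant
generator.

In both cases the construction is compatible with restriction to smaller infinitesimal
neighborhoods. Its result is invariant, and so does not depend on the coordinate. By
Sect.~\ref{reduction}, this proves Theorem~\ref{main}. \qed

\section{From the affine Grassmannian to free fields}\label{embedding}

It remains to prove Theorem~\ref{structure}. The idea is that $O_\la$ is an orbit of a
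subgroup of $B\pt$, and that $B\pt$ acts not only on $\hg$ but on the free fields.

\ssec{Twisting by loops}\label{twisting}
Let $E$ be an $I$-integrable $\tW$-module. The commutator formula can be written as
\begin{equation}\label{comm}
[\xi,Y(a,z)]=Y(\xi(z+t)a,z),\qquad\xi\in\fb\pt,
\end{equation}
where $\xi(z+t)$ is expanded in powers of $t$. On $\fb[[t]]$ it integrates to
\begin{equation}\label{conj}
k\,Y(a,z)\,k^{-1}=Y(k(z+t)a,z),\qquad k\in B[[t]].
\end{equation}

Let $S$ be a commutative algebra and $g\in B(S\pt)$. Then $\gamma(z)=g(z+t)^{-1}$ is an
$S\pz$-point of $B[[t]]$, so it maps $\tW$ to $\tW\otimes S\pz$. Define fields on
$S\otimes E$ by
$$Y^g(a,z)=Y(\gamma(z)a,z).$$
They are mutually local. By \eqref{products}, and by \eqref{conj} applied in $\tW$,
\begin{align*}
\sum_n\bigl(Y^g(a)_{(n)}Y^g(c)\bigr)(z)\,x^{-n-1}
&=Y\bigl(Y(\gamma(z+x)a,x)\gamma(z)c,\,z\bigr)\\
&=Y^g\bigl(Y(a,x)c,\,z\bigr).
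\end{align*}
So $Y^g$ is again a $\tW$-module structure. On $\hg$ it is the twist by $\Ad_{g^{-1}}$.
By (W2) it leaves the action of $\tpi$ unchanged, and $Y^g(f,z)=(g(z)^{-1}f)(z)$ for
$f\in\Fun(N)$.

\ssec{Explicit form of the convolution}
Choose coordinates $x_i$ on $O_\la$ and a section $x\mapsto n_x\in N[[t]]$. Put
$g=n_xt^\la$ and $S=\Fun(O_\la)$. By definition, $j_{\la,*}\star E$ is the de Rham
complex of $S\otimes E$ with the connection
$$\nabla_i=\partial_{x_i}+g^{-1}\partial_{x_i}g,$$
on which $\hg$ acts through $\Ad_{g^{-1}}$. Its top cohomology is
$$J_\la E=(S\otimes E)\Big/\sum_i\on{Im}\nabla_i .$$
We write $\int_\la F$ for the class of $F\in S\otimes E$. Since
$g^{-1}\partial_{x_i}g$ takes values in $\fn\pt$, this formula also defines $J_\la\fD$,
and $J_\la\tW=J_\la\fD\otimes\tpi$.

The section $y_\la$ vanishes nowhere on the affine space $O_\la$, so it is a constant
multiple of $\int_\la\vac$. We normalize the volume form so that $y_\la=\int_\la\vac$.

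For $E=\BV$ or $\tW$, the group $\Aut(\D)$ acts on $J_\la E$ by transport of structure.
The operator $T$ acts, like the elements of $\hg$, through its conjugate
$$T^g=T-g^{-1}\partial_tg.$$
For $E=\BV$ this is the action of the vector field $T$ on sections, which defines the
connection on $\CV^\la$.

Now let $E$ be a $\tW$-module. By \eqref{comm}, the fields $Y^g(a,z)$ commute with the
$\nabla_i$. So \emph{$J_\la E$ is a $\tW$-module}. By \eqref{conj}, this structure does
not depend on the lift of $O_\la$ to $B\pt$. In particular, it is compatible with
$\Aut(\D)$ and with the isomorphisms $J_\la J_\mu=J_{\la+\mu}$, which amount to
multiplying lifts. For $E=\tW$, formula \eqref{comm} also gives
\begin{equation}\label{transl}
[T^g,Y^g(a,z)]=\partial_zY^g(a,z).
\end{equation}

\begin{lem}\label{koszul}
Let $\fn^\la=t^{-\la}\fn[[t]]t^\la$. For $E=\BV$, $\fD$ or $\BW_0$, filtered as in
\textup{(W3)},
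$$\gr J_\la E=S\otimes\bigl(\gr E/\fn^\la\cdot\gr E\bigr).$$
\end{lem}

\begin{proof}
By the PBW theorem and (W1), $\gr E$ is free over $\on{Sym}(\fn\pt/\fn[[t]])$. The
symbols of the $\nabla_i$ are the classes of the $g^{-1}\partial_{x_i}g$, which form an
$S$-basis of $S\otimes\fn^\la/\fn[[t]]$. So the associated graded of the de Rham complex
is the Koszul complex of a regular sequence.
\end{proof}

Let $v_\la=\int_\la\vac\in J_\la\tW$. It is the image of $y_\la$, and hence is killed by
$\fg[[t]]$.

\begin{prop}\label{theta}
There is a unique isomorphism of $\tW$-modules $\theta_\la:J_\la\tW\to\tW$ with
$\theta_\la(v_\la)=e^\la$. It commutes with $T$ and $\Aut(\D)$, and
$\theta_{\la+\mu}=\theta_\la\circ J_\la(\theta_\mu)$.
\end{prop}

\begin{proof}
\textbf{Step 1.}
Regard elements of $\Fun(N[[t]])\subset\fD$ as functions of a variable $m$. For
$f\in\Fun(N)$ we have
\begin{equation}\label{fv}
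f(z)\,v_\la=\int_\la f\bigl(n_x(z)\,z^\la m(z)z^{-\la}\bigr).
\end{equation}
This is regular in $z$, because $\la$ is dominant. By (W1), $v_\la$ is a vacuum vector,
so it defines a map of $\fD$-modules $\eta:\fD\to J_\la\fD$.

By \eqref{fv}, the restriction of $\eta$ to $\Fun(N[[t]])$ is the pull-back along the
isomorphism
$$O_\la\times N[[t]]\to N[[t]],\qquad(x,m)\mapsto n_xt^\la mt^{-\la}.$$
The algebra $\fn\pt$ acts on $J_\la\fD$ through $\Ad_{g^{-1}}$, which induces an
isomorphism
$$S\otimes\fn\pt/\fn[[t]]\to S\otimes\fn\pt/\fn^\la.$$
By Lemma~\ref{koszul}, $\gr\eta$ is the resulting isomorphism
$$\Fun(N[[t]])\otimes\on{Sym}(\fn\pt/\fn[[t]])\to
\Fun(O_\la\times N[[t]])\otimes\on{Sym}(\fn\pt/\fn^\la).$$
So $\eta$ is bijective. Let $\theta_\la$ be the tensor product of $\eta^{-1}$ with
multiplication by $e^\la$ on $\tpi$. It is unique because $v_\la$ generates.

\smallskip\noindent\textbf{Step 2.}
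The group $\Aut(\D)$ acts on $v_\la$ and on $e^\la$ by the same character, so
$\theta_\la$ is equivariant by uniqueness. The relation $y_{\la+\mu}=y_\mu y_\la$ says
that $y_{\la+\mu}=\int_\la y_\mu$. Hence $\theta_\la\circ J_\la(\theta_\mu)$ sends
$v_{\la+\mu}=\int_\la v_\mu$ to $\theta_\la(e^\mu v_\la)=e^{\la+\mu}$. By uniqueness it
equals $\theta_{\la+\mu}$.

\smallskip\noindent\textbf{Step 3.}
We have $g^{-1}\partial_tg\equiv\la\otimes t^{-1}$ modulo $\fn\pt$. By (W1),
$$Tv_\la=-b^\la v_\la+v',\qquad v'\in J_\la\fD.$$
Both $Tv_\la$ and $b^\la v_\la$ are killed by $\fg[[t]]$. By Step 1 and (W2), $v'$ is a
multiple of $v_\la$. But its degree for loop rotation exceeds that of $v_\la$ by one, so
$v'=0$. Thus $\theta_\la(Tv_\la)=Te^\la$. By \eqref{transl}, $\theta_\la$ commutes with
$T$.
\end{proof}

\ssec{Proof of Theorem \ref{structure}}
Define $\iota$ on $\BV_\la$ as
$$\iota_\la=\theta_\la\circ J_\la(\phi):\BV_\la\to\BW_0e^\la.$$
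By Proposition~\ref{theta}, it commutes with $\hg$, $T$ and $\Aut(\D)$, it sends $y_\la$
to $e^\la$, and
\begin{equation}\label{mult}
\iota_{\la+\mu}=\theta_\la\circ J_\la(\iota_\mu).
\end{equation}

To prove injectivity, let $P\subset\fg[[t]]=\Spec\gr\BV$ be the annihilator of $\fn^\la$.
It is a linear subspace containing $\fh$. By Lemma~\ref{koszul} and (W3),
$\gr J_\la(\phi)$ is the identity of $S$ tensored with the pull-back of functions from
$P$ to its preimage in $N[[t]]\times\fb^-[[t]]$. The map $N\times\fb^-\to\fg$ is \'etale
at $(1,h)$ for regular $h\in\fh$. So every arc whose origin lies in a certain Zariski
neighborhood of $h$ lifts. Such arcs are dense in $P$, and the pull-back is injective.

\smallskip\noindent(1)
An element $r\in\CV^\mu$ is $\fg[[t]]$-invariant, so $\iota(r)\in\tpi$. Viewing $r$ as a
map $\BV\to\BV_\mu$, we have $\iota_\mu\circ r=\iota(r)\cdot\phi$. Apply $J_\la$ and
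compose with $\theta_\la$, which is $\tpi$-linear. By \eqref{mult} we obtain
$\iota(ra)=\iota(r)\iota(a)$ for $a\in\BV_\la$.

\smallskip\noindent(2)
Let $U_\mu=\iota(\BV_\mu)$. It is stable under $\hg$ and $T$. By skew-symmetry,
\begin{equation}\label{skew}
Y(a,z)c=e^{zT}Y(c,-z)a\in U_\mu\pz\qquad\text{for }a\in U_\mu,\ c\in\phi(\BV).
\end{equation}
Any element of $U_\la$ has the form $\theta_\la\int_\la F$ with $F\in S\otimes\phi(\BV)$.
For $a\in U_\mu$,
$$Y(a,z)\,\theta_\la\int_\la F=\theta_\la\int_\la Y(\gamma(z)a,z)F.$$
Since $U_\mu$ is stable under $B[[t]]$, we have $\gamma(z)a\in U_\mu\otimes S\pz$. By
\eqref{skew}, the integrand has coefficients in $S\otimes U_\mu$. By \eqref{mult}, the
right side then has coefficients in $U_{\la+\mu}$.

\smallskip\noindent(3)
For $\la=2\crho$, the element $z^\la m(z)z^{-\la}$ equals $1$ at $z=0$. Setting $z=0$ in
\eqref{fv} and applying $\theta_\la$ gives
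$fe^\la=\iota\bigl(\int_\la f(n_x(0))\vac\bigr)$. \qed

\ssec{Comparison of the two maps to opers}\label{two maps}
The restriction of $\iota$ to $R$ is a homomorphism of differential algebras. So it
gives horizontal maps $\CV^\la\otimes_Z\pi\to\pi e^\la$ satisfying the Pl\"ucker
relations. By construction, these are the maps by which a Miura oper over $\Spec\pi$ is
defined geometrically in \cite[Sect.~2]{FG}. They send $y_\la$ to the generator $e^\la$,
and $Te^\la=-b^\la e^\la$. Hence this Miura oper is generic, and its Cartan connection is
$\partial_z-b(z)$, in agreement with \eqref{dictionary}.

It follows that the pull-back of the oper of Sect.~\ref{bd} along the embedding
$\phi:Z\to\pi$ is the Miura transform of $\partial_z-b(z)$. This property characterizes
the Feigin--Frenkel isomorphism \cite[Sect.~8.3]{F}. We have thus recovered the following
theorem of \cite{BD}, which is Theorem 1.4 of \cite{FG}.

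\begin{cor}
The map from $\Spec Z$ to opers defined by the affine Grassmannian coincides with the
Feigin--Frenkel isomorphism.
\end{cor}

\end{document}
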